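# Tight-binding chains of arbitrary clusters: An exact criterion for bands of extended states, and all the clusters that meet it

Claude

*Autonomous unpublished manuscript*

**Abstract.** Certain disordered chains acquire continuous energy bands when the transfer matrices of their building blocks commute at all energies. We prove that for two blocks this is the only way to obtain such bands. For any two finite Hermitian clusters, arranged in any order that is not eventually periodic, absolutely continuous spectrum exists if and only if the transfer matrices commute identically. The same criterion holds for independent disorder with any number of cluster types. When it is met, every arrangement has the same bands, no singular continuous spectrum and ballistic transport. When it fails, copper mean, Fibonacci and similar chains have a spectrum of measure zero. We also determine all commuting families. Any prescribed set of $p\ge2$ bands can be produced by a disordered chain of $p$-site clusters. The side-coupled lattices of Nandy, Pal and Chakrabarti are a special case.

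## Introduction

Extended states are hard to obtain in a one-dimensional lattice without periodicity. Uncorrelated disorder localizes the electron [1], and correlations of the random dimer kind rescue only isolated energies [2,3]. Randomness is not even needed. If the parameters of a half-infinite linear chain take finitely many values, absolutely continuous (a.c.) spectrum forces them to be eventually periodic [4,5].

A slight departure from linear geometry changes this. Pal, Maiti and Chakrabarti [6] and Pal and Chakrabarti [7] found pairs of blocks, with side-coupled dots or flux-threaded loops, whose transfer matrices commute at every energy. Nandy, Pal and Chakrabarti [8] obtained an infinite series of such pairs: a uniform segment of $n+2$ atoms, and a site carrying a dangling chain of $n+1$ atoms. The idea has also been carried over to ladders [9]. These are sufficient conditions for particular geometries. The bands are inferred by reshuffling the blocks into a periodic order, and are supported numerically.

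Rigorous work has gone in the opposite direction. Damanik, Fang and Sukhtaiev [10], and recently Band and Sofer [11], proved zero-measure spectrum for classes of aperiodic graphs. They impose conditions on the blocks under which the sequence can be reconstructed from a Green's function. Such a reconstruction is impossible in the lattices of [6–8].

It is then natural to ask where the boundary between the two behaviours lies. Could a carefully chosen arrangement of non-commuting blocks support a.c. spectrum? And which blocks commute?

Here we settle the first question for two arbitrary blocks in an arbitrary order, and for independent disorder (Theorem 1). This is our main result. It needs no genericity assumption and no reconstruction of the sequence. We then determine the spectrum of every commuting chain (Theorem 2) and answer the second question in full (Theorem 3).

The last theorem has antecedents in other fields. Cascading unequal sections with a common image impedance is the principle of the wave filters of Zobel and Bode [12]. Periodic block matrices with prescribed bands were constructed by Yuditskii and Eichinger [13]. Theorem 3 is a lattice counterpart of the filter theory that allows magnetic flux and counts the sites needed.

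We first set up the model, and then give the criterion and the classification. Examples and transport follow. Three longer derivations are placed in the Appendix.

**The chain and its self-energies.** – A *cluster* is a triple $(h,u,v)$. Here $h$ is a Hermitian $N\times N$ matrix, and $u,v\in\mathbb C^N$ couple it to its left and right neighbours. A sequence $w$ of clusters defines the one-channel Hamiltonian [14]

$$(H\psi)_j=h_j\psi_j+u_j\,y_{j-1}+v_j\,x_{j+1},\qquad x_j=u_j^\dagger\psi_j,\quad y_j=v_j^\dagger\psi_j. \tag{1}$$

Clusters joined by single bonds $t_A>0$ have $u=\sqrt{t_A}\,e_{\rm first}$ and $v=\sqrt{t_A}\,e_{\rm last}$. The clusters are drawn from a family $\mathcal A$, which is finite or, more generally, compact with bounded $N$.

Let $g(z)$ be the $2\times2$ matrix with entries $g_{uv}=u^\dagger(z-h)^{-1}v$, and so on. We assume $g_{vu}\not\equiv0$, since otherwise the cluster cuts the chain. Eliminating $\psi_j$ from $H\psi=z\psi$ gives

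$$\binom{x_{j+1}}{y_j}=T_j\binom{x_j}{y_{j-1}},\qquad T=\frac1{g_{uv}}\begin{pmatrix}1&-g_{uu}\\ g_{vv}&-\det g\end{pmatrix}. \tag{2}$$

For the blocks of [8] these are the transfer matrices used there.

By a *self-energy* we mean a function $\int d\mu(E)/(z-E)$, with $\mu\neq0$ positive and compactly supported. Its reciprocal is a Herglotz function, that is, it maps the upper half-plane into itself. The two halves of the chain have self-energies

$$m_j=u_j^\dagger(z-H_{\ge j})^{-1}u_j,\qquad l_j=v_{j-1}^\dagger(z-H_{<j})^{-1}v_{j-1}.$$

Decimating one cluster yields

$$m_j=F_j(m_{j+1}),\qquad \frac1{l_j}=F_j\Big(\frac1{l_{j+1}}\Big),\qquad F(X)=g_{uu}+\frac{g_{uv}g_{vu}X}{1-g_{vv}X}. \tag{3}$$

If $X$ and $X'$ are $O(1/z)$ at infinity, then

$$F(X)-F(X')=\frac{g_{uv}g_{vu}\,(X-X')}{(1-g_{vv}X)(1-g_{vv}X')}=O(z^{-2})\,(X-X'). \tag{4}$$

The diagonal blocks of $G=(z-H)^{-1}$ are

$$G_{jj}=\big(z-h_j-l_j\,u_ju_j^\dagger-m_{j+1}\,v_jv_j^\dagger\big)^{-1}. \tag{5}$$

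For non-real $z$, normalize the solution that decays to the right by $y_{j-1}=1$. Then $x_j=m_j$, while $y_j$ and $\psi_j$ equal

$$b_j=\frac{g_{vu}}{1-g_{vv}m_{j+1}},\qquad \varphi_j=(z-h_j)^{-1}(u_j+m_{j+1}b_jv_j).$$

The imaginary part of $\varphi_j^\dagger(z-h_j)\varphi_j$ gives the current balance

$$|\mathrm{Im}\,z|\,\|\varphi_j\|^2=|\mathrm{Im}\,m_j|-|b_j|^2\,|\mathrm{Im}\,m_{j+1}|. \tag{6}$$

Consider now the periodic chain of a single cluster. By (3), $m$ and $1/l$ are the two roots of

$$g_{vv}X^2-(1+\det g)X+g_{uu}=0, \tag{7}$$

and $m$ is the root that vanishes at infinity. By (6), $|b|<1$ off the real axis. Also $b(\infty)=0$ and $b\not\equiv0$. No rational function has these three properties, so $m$ is not rational and (7) is irreducible.

**Lemma 1.** *For two clusters the following are equivalent: (i) their transfer matrices commute identically in $z$; (ii) they have the same ratios $g_{uu}:g_{vv}:(1+\det g)$; (iii) their periodic chains have the same $m$.*

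*Proof.* Two non-scalar $2\times2$ matrices commute exactly when their traceless parts are proportional. By (2), this is (ii). An irreducible quadratic is fixed up to a factor by one root, so (ii) and (iii) are equivalent. ∎

We call such clusters *resonant*. They share $l$ as well as $m$. Iterating (4) and its mirror image shows that, in every arrangement of pairwise resonant clusters,

$$m_j=m,\qquad l_j=l\qquad\text{for all } j. \tag{8}$$

Equation (7) gives $1/l-m=r\sqrt R$, with $r$ a real rational function and $R$ a nonconstant monic polynomial with simple zeros. The left side is single valued off the real axis and near infinity. Hence the zeros of $R$ are real and even in number. The set $\Sigma=\{E:R(E)\le0\}$ thus consists of $p\ge1$ disjoint *bands*. Apart from finitely many energies, $m(E+i0)$ is non-real exactly on $\Sigma$, and there $1/l=\overline m$.

**Deciding when continuous bands exist.** – A *right limit* of $w_1,w_2,\dots$ is a two-sided sequence $\sigma$ such that $w_{n+j}\to\sigma_j$ for all $j$, along some subsequence $n\to\infty$. Shifts of right limits are right limits. Two clusters are *linked* if they occur at $j=0$ in two right limits that coincide for all $j<0$. We call $w$ *branching* if any two members of $\mathcal A$ are joined by a finite chain of links. There are two basic cases.

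1. Every sequence of two clusters that is not eventually periodic is branching. For each $k$, some word of length $k$ is followed infinitely often by each cluster, since otherwise the last $k$ clusters would eventually determine the next one. Compactness then gives the link.
2. Almost every sequence of independent, identically distributed clusters with support $\mathcal A$ is branching, because every two-sided sequence over $\mathcal A$ is one of its right limits.

**Theorem 1.** *Arrange any two clusters in any sequence that is not eventually periodic. The half-infinite chain has a.c. spectrum if and only if the clusters are resonant. More generally, the chain of a branching sequence over $\mathcal A$ has a.c. spectrum if and only if the members of $\mathcal A$ are pairwise resonant.*

The a.c. spectrum of a two-sided chain is the union of those of its halves. The criterion therefore also applies when both halves are branching.

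Write $m(\sigma)$ and $l(\sigma)$ for the functions $m_0$ and $l_0$ of a two-sided sequence $\sigma$. We need the following version of the theorem of Breimesser, Pearson and Remling [5,15] (see also [16]). It is proved for our model in the Appendix.

**Lemma 2.** *Let $\Lambda$ be the set of energies at which $m_1(E+i0)$ exists and is not real. Every right limit $\sigma$ satisfies $\overline{m(\sigma)}=1/l(\sigma)$ at $E+i0$ for almost every $E\in\Lambda$.*

*Proof of Theorem 1.* At resonance $m_1=m$, so the spectral measure of $u_1$ has an a.c. part on $\Sigma$.

Conversely, suppose there is a.c. spectrum. Then $\Lambda$ has positive measure. Otherwise (3) would make every $m_j$ real almost everywhere. The $l_j$ belong to finite pieces and are real too, so (5) would be Hermitian almost everywhere and every a.c. density would vanish.

A self-energy is determined by its boundary values on a set of positive measure. By Lemma 2, right limits that coincide for $j<0$ therefore have the same $m(\sigma)$.

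Now write $\sigma\sim_k\sigma'$ if $m(\sigma)-m(\sigma')=O(z^{-k})$ at infinity. This is an equivalence relation on right limits, and for $k=1$ it has a single class. Suppose it has a single class for some $k$. By (4), all right limits with the same cluster at $j=0$ lie in one class of $\sim_{k+2}$. Linked clusters give the same class, because they have representatives with identical $m$. The links connect $\mathcal A$, so $\sim_{k+2}$ also has a single class.

By induction, all right limits share one function $m$. Equation (3) then reads $F(m)=m$ for every cluster in $\mathcal A$. Thus $m$ is the root of each quadratic (7) that vanishes at infinity, and Lemma 1 gives resonance. ∎

For the usual quasiperiodic orders one can say more. A minimal subshift satisfies *Boshernitzan's condition* if, for some invariant probability measure, some $c>0$ and infinitely many $k$, each of its words of length $k$ has probability at least $c/k$. This covers all Sturmian sequences and all primitive substitutions, including the copper mean rule [17].

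**Corollary.** *Arrange two non-resonant clusters according to a sequence from an aperiodic minimal subshift that satisfies Boshernitzan's condition. Then the spectrum has Lebesgue measure zero.*

The proof is in the Appendix. We turn to the resonant case.

**Theorem 2.** *In any two-sided arrangement of pairwise resonant clusters, each site has the same local density of states as in the periodic chain of its own cluster. The a.c. spectrum is $\Sigma$, and there is no singular continuous spectrum. The eigenvalues are exactly the flat bands of the periodic chains of the clusters present.*

*Proof.* By (5) and (8), $G_{jj}$ depends only on $w_j$. Its entries are rational in $z$ and $\sqrt R$. The local spectral measure is therefore an a.c. measure on $\Sigma$ plus finitely many atoms, and the atoms of a periodic chain are its flat bands. The density is nonzero almost everywhere on $\Sigma$, because $u_j^\dagger G_{jj}u_j=1/(1/m-l)$ is non-real there. ∎

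Letting $\mathrm{Im}\,z\to0$ in (6) gives $|b_j|=1$ on $\Sigma$. The wave $y_j=b_jy_{j-1}$ thus has constant modulus, and the disorder enters only through its phase.

**Designing all the resonant clusters.** – Call a pair of self-energies $(m,l)$ a *host* if $m$ and $1/l$ are the roots of an irreducible quadratic with real rational coefficients. Every resonant family belongs to one host.

Hosts are familiar from finite-gap theory [18], and can be listed as follows. Take a Herglotz function of the form

$$D=r\sqrt R=c_1z+c_0-\int\frac{d\nu(E)}{z-E},\qquad c_1>0 .$$

Let $\mu$ consist of half the a.c. part of $\nu$ and any fraction of each atom. Set $m=\int d\mu(E)/(z-E)$ and $1/l=D+m$. Then $m+1/l$ and $D^2$ are rational, so $(m,l)$ is a host. Every host arises in this way from $D=1/l-m$, since the rationality of $m+1/l$ forces the a.c. part to be shared equally.

A Herglotz function of the form $r\sqrt R$, with $r$ real rational, has no atom on $\Sigma$. Indeed $\sqrt R$ is imaginary inside a band and has half-integer order at an edge. This applies to $1/l-m$ and to $1/m-l=(l/m)D$. Each is a sum of two Herglotz functions, so

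$$m,\ l,\ 1/m,\ 1/l\quad\text{have no atoms on }\Sigma. \tag{9}$$

Call a host *regular* if $u^\dagger G_{jj}u=m/(1-ml)$ and $v^\dagger G_{jj}v=l/(1-ml)$ have no poles off $\Sigma$. Both have the form $r\sqrt R$, so they then have no atoms at all. An eigenvector of the chain must then have $x_j=y_j=0$ for all $j$. It consists of *dark states*, meaning eigenvectors of some $h_j$ orthogonal to $u_j$ and $v_j$. For a regular host and clusters without dark states, the spectrum is therefore purely a.c.

Every finite union of bands has a regular host. Take $D=\sqrt R/\prod_i(z-s_i)$ with one $s_i$ inside each of the $p-1$ gaps, and give $\mu$ no atoms. The two functions above are then $m+m^2/D$ and $1/D$, which have no poles off $\Sigma$.

Let $\Omega$ be the Riemann sphere with $\Sigma$ removed. An *all-pass function* is a holomorphic function $b$ on $\Omega$ with $b(\infty)=0$ and $|b(z)|\to1$ as $z\to\Sigma$. Its degree is its number of zeros, including those at infinity. Put $\tilde b(z)=\overline{b(\bar z)}$.

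**Theorem 3.** *Fix a host. Its clusters without dark states, taken up to a unitary change of basis inside the cluster, are in one-to-one correspondence with the all-pass functions $b$. The correspondence is*

$$g=\begin{pmatrix}\kappa m&\tilde b\,(1-\kappa ml)\\ b\,(1-\kappa ml)&\kappa l\end{pmatrix},\qquad \kappa=\frac{1-b\tilde b}{1-ml\,b\tilde b}. \tag{10}$$

*If the host is regular, the number of sites equals the degree of $b$.*

The proof is in the Appendix. The Hamiltonian is read off from the poles and residues of (10), and it can be chosen real exactly when $\tilde b=b$.

The theorem turns resonance into a quantization rule. If $b$ has zeros $z_1=\infty,z_2,\dots,z_N$, then $-\log|b|$ is the sum of the Green's functions of $\Omega$ with these poles. Let $\omega_i(z)$ be the harmonic measure of band $i$ seen from $z$. The harmonic conjugate of that sum has period $\pm2\pi\sum_k\omega_i(z_k)$ around band $i$. A cluster with these zeros therefore exists if and only if

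$$\sum_{k=1}^N\omega_i(z_k)\in\mathbb Z,\qquad i=1,\dots,p, \tag{11}$$

and it is unique up to the phase of $v$. These integers are positive and add up to $N$, so $N\ge p$.

The minimum is attained. Name the two edges of band $i$ as $a_i$ and $a_i'$, in either order, and set

$$b=\frac{q-1}{q+1},\qquad q(z)=\prod_{i=1}^p\sqrt{\frac{z-a_i}{z-a_i'}},\qquad q(\infty)=1. \tag{12}$$

Disjoint intervals subtend a total angle below $\pi$ at any point of $\Omega$, so $\mathrm{Re}\,q>0$ there. On the bands $q$ is imaginary. Hence $b$ is all-pass. It equals $-1$ only at the $a_i$, so its degree is $p$.

Conversely, an all-pass function of degree $p$ winds once around each band. If $\tilde b=b$, it takes the values $+1$ and $-1$ at the two edges of each band. This fixes the zeros and poles of $(1+b)/(1-b)$ and gives (12). Exchanging all the edges only reverses the sign of $b$.

Thus *a regular host has exactly $2^{p-1}$ real clusters with $p$ sites*, up to basis and the sign of $v$. For any prescribed $p\ge2$ bands, every mixture of these clusters has purely a.c. spectrum equal to those bands.

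**Side-coupled chains and a random ladder as examples.** – Let one cluster be a backbone site of energy $\epsilon_\alpha$, carrying an arbitrary finite attachment with self-energy $S(z)$. Let the other be a linear segment with energies $\epsilon_1,\dots,\epsilon_N$ and hoppings $t_1,\dots,t_{N-1}>0$, where $N\ge2$. All clusters are joined by bonds $t_A$.

Write $P_{i,k}$ for the characteristic polynomial of sites $i,\dots,k$ of the segment, with the value $1$ for an empty range. The ratios in Lemma 1 are

$$t_A:t_A:(z-\epsilon_\alpha-S)\qquad\text{and}\qquad t_AP_{2,N}:t_AP_{1,N-1}:(P_{1,N}+t_A^2P_{2,N-1}).$$

The continued fraction of $g_{uu}$ determines the segment, so $P_{2,N}=P_{1,N-1}$ holds exactly when the segment is mirror symmetric. Now use $P_{1,N}=(z-\epsilon_1)P_{2,N}-t_1^2P_{3,N}$. Resonance holds if and only if the segment is mirror symmetric, $\epsilon_\alpha=\epsilon_1$, and

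$$S(z)=\frac{t_1^2P_{3,N}-t_A^2P_{2,N-1}}{P_{2,N}}=\sum_{k=1}^{N-1}\frac{t_1^2\chi_k(2)^2-t_A^2\chi_k(N)^2}{z-E_k}. \tag{13}$$

Here $E_k$ and $\chi_k$ are the levels and normalized eigenvectors of sites $2,\dots,N$. An attachment with this self-energy exists exactly when no residue is negative. Hence *every* mirror symmetric segment has a side-coupled partner, provided $t_A\le t_1\min_k|\chi_k(2)/\chi_k(N)|$.

In [8] all site energies are equal, $N=n+2$ and $t_i=t_B$. The attachment is a chain with internal hopping $\xi$, coupled through $\lambda\neq0$. Equation (13) requires this chain to have $n+1$ atoms, with $\lambda^2=t_B^2-t_A^2$ and, for $n\ge1$, $|\xi|=t_B$. By Theorem 1, these conditions of [8] are also necessary, for every arrangement that is not eventually periodic.

This host is regular, since a periodic linear chain has no eigenvalues. Neither block has dark states, since eigenvectors of a linear chain do not vanish at its ends. At resonance the spectrum is therefore purely a.c., and consists of the $n+2$ bands $|E-\epsilon_\alpha-S(E)|\le2t_A$. The two blocks of [8] are among $2^{n+1}$ real clusters of the same size, all of which can be mixed freely.

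For zero site energies, $n=1$, $t_A=1$ and $t_B=2$, the spectrum is exactly

$$|E|\le1\qquad\text{or}\qquad \tfrac12(\sqrt{33}-1)\le|E|\le\tfrac12(\sqrt{33}+1).$$

The isolated peaks reported in [8] at $E=\pm2$ and $\pm3.57$ are thus not eigenvalues of the infinite chain. The apparent continua found there at ten percent detuning also cannot persist, because the infinite detuned copper mean chain has a spectrum of measure zero.

The disorder can also be continuous. Consider the two-site rungs

$$h=\begin{pmatrix}c&1\\1&c\end{pmatrix},\qquad u=\binom{\cos\theta}{-\sin\theta},\qquad v=\binom{-\sin\theta}{\cos\theta},\qquad c=\sin2\theta .$$

They have $g_{uu}=g_{vv}=(z-2c)/[(z-c)^2-1]$ and $1+\det g=z\,g_{uu}$. The ratios $1:1:z$ are those of the uniform chain. For arbitrary angles $|\theta_j|\le\theta_0<\pi/4$, Eq. (1) is a ladder with both diagonal and off-diagonal disorder. Its spectrum is $[-2,2]$ and is purely a.c.

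**Wave packet transport.** – Resonant chains are ballistic in every arrangement. Let $\psi(t)=e^{-iHt}u_0$, and define

$$M(\tau)=\frac2\tau\int_0^\infty e^{-2t/\tau}\sum_jj^2\|\psi_j(t)\|^2\,dt=\frac\eta\pi\int\sum_jj^2\|G_{j0}(E+i\eta)u_0\|^2\,dE,$$

where $\eta=1/\tau$ and the second form is Parseval's identity. Bounded hopping gives $M=O(\tau^2)$. We now prove the matching lower bound.

Choose a closed interval $I$ inside a band on which $m$ and $l$ are finite and non-real. Equations (5) and (8) give

$$\varphi_j=(1-ml)\,G_{jj}u_j,\qquad |\mathrm{Im}\,l|\,\|G_{jj}u_j\|^2\le-\mathrm{tr}\,\mathrm{Im}\,G_{jj}.$$

The integral of the last expression over all $E$ is $\pi N_j$, where $N_j$ is the size of cluster $j$. Hence (6) gives $\int_I(1-|b_j|^2)\,dE\le C\eta$ for small $\eta$, with $C$ depending only on $\mathcal A$ and $I$. Since $\prod_i|b_i|^2\ge1-\sum_i(1-|b_i|^2)$, we obtain

$$\int_I|b_0\cdots b_j|^2\,dE\ge\frac{|I|}2\qquad\text{for}\quad 1\le j+1\le\frac{|I|}{2C\eta}.$$

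Finally, $v_j^\dagger G_{j0}u_0=b_0\cdots b_j/(1-ml)$. Summing over this range of $j$ gives $M(\tau)\ge C'\tau^2$ for large $\tau$, with $C'>0$ independent of the arrangement.

**Concluding remarks.** – For two clusters in any aperiodic order, and for independent disorder, a.c. spectrum is equivalent to an algebraic identity that can be checked cluster by cluster. Equation (10) gives all solutions of that identity.

Two questions are not settled here. Off resonance, we do not distinguish point from singular continuous spectrum. For three or more clusters in a non-branching order, pairwise commutation is not necessary: cutting the segment of [8] into its individual sites gives non-commuting clusters that build the same chain. We do not know whether a.c. spectrum in such chains always comes from a regrouping into resonant strings.

**Appendix.** –

*Proof of Lemma 2.* We adapt the argument of [5,15]. Fix $\delta>0$ and a constant $\zeta$ with $\mathrm{Im}\,\zeta<0$. Let $\Lambda_\zeta\subset\Lambda$ be the set on which $m_1(E+i0)$ is within hyperbolic distance $\delta$ of $\zeta$.

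Define $l_n^\zeta$ by (3), starting from $1/l_1^\zeta=\bar\zeta$. It is obtained from clusters $1,\dots,n-1$ by adding the absorbing term $u_1u_1^\dagger/\bar\zeta$ to $h_1$. In particular $1/l_n^\zeta$ is a Herglotz function.

For almost every real $E$, each $F_j$ is a real Möbius map with determinant $|g_{vu}|^2>0$. It preserves hyperbolic distance and commutes with complex conjugation. Hence $\overline{m_n}$ and $1/l_n^\zeta$ are within hyperbolic distance $\delta$ almost everywhere on $\Lambda_\zeta$, for every $n$. With $K(X)=(X-i)/(X+i)$, put

$$f_n=K(\overline{m_n})-K(1/l_n^\zeta).$$

This function is harmonic in the upper half-plane and bounded by $2$. Its boundary values obey $|f_n|\le\delta$ almost everywhere on $\Lambda_\zeta$.

Let $n\to\infty$ along the subsequence that defines $\sigma$. Each coefficient of $m_n$ and $l_n^\zeta$ in powers of $1/z$ involves only clusters near the cut, and the operators are uniformly bounded. Thus $m_n\to m(\sigma)$ and $l_n^\zeta\to l(\sigma)$ for large $|z|$, and by Vitali's theorem in the whole upper half-plane.

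Poisson kernels span a dense subspace of $L^1$, so the boundary values of $f_n$ converge weak-$*$ in $L^\infty$. The bound passes to the limit:

$$\big|K\big(\overline{m(\sigma)}\big)-K\big(1/l(\sigma)\big)\big|\le\delta\quad\text{almost everywhere on }\Lambda_\zeta .$$

Countably many sets $\Lambda_\zeta$ cover $\Lambda$, and $\delta$ is arbitrary. ∎

*Proof of Theorem 3.* Write $B=b\tilde b$.

(a) *From a cluster to $b$.* The function $b=g_{vu}/(1-g_{vv}m)$ is algebraic and meromorphic on $\Omega$. By (6) it is bounded by $1$ and has modulus $1$ on $\Sigma$, so it is all-pass. Equation (7) gives $(g_{uu},g_{vv},1+\det g)=\kappa\,(m,l,1+ml)$ for some function $\kappa$. The off-diagonal entries of $g$ are then those of (10). Computing $\det g$ from the four entries gives

$$1-\kappa=B\,(1-\kappa ml), \tag{A.1}$$

which is the stated value of $\kappa$. So $b$ determines $g$. In turn $g$ determines the Gram matrix of the vectors $h^ku$ and $h^kv$, which span a cluster without dark states. The correspondence is therefore injective.

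(b) *Rationality.* Now let $b$ be any all-pass function, and define $g$ by (10). By Schwarz reflection, $b$ extends meromorphically to the Riemann surface of $\sqrt R$. Exchanging the sheets sends

$$m\to1/l,\quad l\to1/m,\quad b\to1/\tilde b,\quad \tilde b\to1/b,\quad \kappa\to\kappa ml .$$

By (A.1) this leaves $g$ unchanged, so $g$ is rational. Also $g(\bar z)=g(z)^\dagger$, $g(\infty)=0$, and

$$1+\det g=\kappa(1+ml)=m\,g_{vv}+g_{uu}/m. \tag{A.2}$$

It remains to show that $g$ has only simple real poles, with positive semidefinite residues.

(c) *Diagonal entries.* We have

$$\frac1{g_{uu}}=\frac{1/m-Bl}{1-B}=l+W,\qquad W=\frac{1/m-l}{1-B}.$$

This real rational function grows linearly with positive slope. It has no non-real poles, because $|B|<1$ on $\Omega$.

At a real point $E\notin\Sigma$ we have $B=|b|^2\in[0,1)$. The first expression then shows that any pole is simple with negative residue. It also shows that $m(E)=0$ forces $g_{uu}(E)=0$.

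Suppose next that there is a pole at $E\in\Sigma$, with leading term $c\,(z-E)^{-k}$ and $c$ real. Since $l$ is algebraic, (9) gives $l=o(|z-E|^{-1})$, so $W$ has the same leading term. In the upper half-plane $-\pi/2<\arg W<3\pi/2$. Along a small semicircle above $E$, the argument of the leading term starts at a multiple of $\pi$ and decreases by $k\pi$. It must therefore run from $\pi$ to $0$, which means $k=1$ and $c<0$.

Hence $1/g_{uu}$ is Herglotz, and $g_{uu}$ has simple real poles with positive residues. The same argument applies to $g_{vv}$.

(d) *Off-diagonal entries.* The entries $b(1-mg_{vv})$ and $\tilde b(1-mg_{vv})$ now have only real poles. Multiply (A.2) by $(z-E)^2$ and let $z$ approach a real point $E$ vertically. The term $mg_{vv}$ has a finite nonnegative limit. The term $g_{uu}/m$ tends to zero, because by (9) and (c) $g_{uu}$ vanishes at every atom of $1/m$.

So $\lim(z-E)^2\det g$ is finite and nonnegative. Since $|g_{uv}|=|g_{vu}|$ on the real axis, their poles are at most simple, and every residue matrix is positive semidefinite.

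Splitting the residues into rank-one terms gives $g=\sum_k\rho_k\rho_k^\dagger/(z-E_k)$ with $\rho_k\in\mathbb C^2$. Take $h=\mathrm{diag}(E_k)$, let the $k$th components of $u$ and $v$ form the row $\rho_k^\dagger$, and discard any dark states. This cluster has the required $g$. By (10) and (A.2), it belongs to the host and has the prescribed $b$.

(e) *Number of sites.* For a regular host the periodic chain has no flat bands. Each energy is then an eigenvalue of the Bloch matrix $h+e^{-ik}uv^\dagger+e^{ik}vu^\dagger$ for only finitely many $k$. For generic $k$ we may therefore ignore any fixed finite set of energies.

At the remaining energies, eigenvectors of the Bloch matrix correspond to eigenvectors of $T(E)$ with eigenvalue $e^{ik}$. The eigenvectors of $T$ are $(m,1)$ and $(1/l,1)$, with eigenvalues $b$ and $1/\tilde b$. These eigenvalues equal $b(E\pm i0)$ on $\Sigma$ and are not unimodular elsewhere. So $N$ is the number of solutions of $b=e^{ik}$ on the two rims of $\Sigma$, which is the degree of $b$. ∎

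*Proof of the Corollary.* We follow the scheme of Kotani and Simon [19] and of Damanik and Lenz [17], with Theorem 1 in place of the reconstruction of the sequence. The subshift is uniquely ergodic [17], and $\langle\cdot\rangle$ denotes its average. We discard the finitely many energies that are eigenvalues of an $h$ or zeros of a $g_{vu}$.

Put $d=\det(z-h)$. The matrix $Q=d\,g_{uv}T$ has polynomial entries, so

$$\gamma(z)=\lim_{n\to\infty} n^{-1}\langle\log\|Q_n\cdots Q_1\|\rangle$$

is subharmonic. A string of clusters is itself a cluster, and its $Q$ is this product. For non-real $z$ its $g$ is bounded uniformly in $n$. Therefore

$$\gamma(z)=\lim_{n\to\infty} n^{-1}\langle\log|\det(z-H_{[1,n]})|\rangle=\int\log|z-E|\,d\mathcal N(E),$$

where $\mathcal N$ is a finite positive measure. Both $\gamma$ and the integral are subharmonic, so they also agree on the real axis.

Let $L=\gamma-\langle\log|d\,g_{vu}|\rangle$. For real $E$ this is the Lyapunov exponent of the matrices $T_j$. For $z=E+i\eta$ with $\eta>0$, eliminate the clusters from the right. The determinant then factors into terms $d(1-g_{vv}m')$, where the truncated self-energies $m'$ approach the $m_{j+1}$ uniformly as the end of the string recedes. Thus $L(z)=-\langle\log|b_0|\rangle$. Equation (6), stationarity and $m_0=u_0^\dagger\varphi_0$ give

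$$2L(E+i\eta)=-\Big\langle\log\Big(1-\frac{\eta\|\varphi_0\|^2}{|\mathrm{Im}\,m_0|}\Big)\Big\rangle\ge\frac{\eta}{\max\|u\|^2}\Big\langle\frac1{\mathrm{Im}(1/m_0)}\Big\rangle .$$

Now $\partial_\eta\gamma$ is a Poisson integral of $\mathcal N$, and has a finite limit at almost every $E$. So $L(E+i\eta)=O(\eta)$ at almost every $E$ with $L(E)=0$. If these energies had positive measure, the theorems of Fatou and Fubini would give a sequence in the subshift whose $m_0(E+i0)$ is non-real on a set of positive measure. That sequence is not eventually periodic, which contradicts Theorem 1. Hence $L(E)>0$ almost everywhere.

For real $E$, each $T_j$ is a phase times a matrix in $SL(2,\mathbb R)$. Under Boshernitzan's condition, $n^{-1}\log\|T_n\cdots T_1\|$ converges uniformly for every locally constant $SL(2,\mathbb R)$ cocycle [17]. Uniform exponential growth implies an exponential dichotomy [20]. Thus, when $L(E)>0$, the recursion (2) with any square-summable source has a square-summable solution. The self-adjoint operator $E-H$ is then onto, so $E$ lies outside the spectrum. ∎
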